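\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Exact infrared behaviour of the fermion propagator in quenched QED$_{2+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long distance behaviour of the massive fermion propagator in quenched QED$_{2+1}$ with no ansatz for the vertex. In Wilson's lattice regularization we prove upper and lower bounds which match: at Euclidean time $L$ the modulus of the Schwinger function is $\exp(-\frac{e^{2}}{4\pi}L\ln L+O(L))$, for every coupling and every covariant gauge. The upper bound holds for each positive mass. The lower bound holds at each lattice spacing in the mean over any interval of masses, and along a sequence of times for each mass outside a set of capacity zero. As a result the threshold singularity of the spectral approximation is replaced by an entire function. For almost every mass its maximum modulus at energy $E$ obeys $\ln\ln\mathcal{M}(E)\sim4\pi E/e^{2}$.
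\end{abstract}

\section*{Introduction}

The Dyson-Schwinger equation gives different pictures of the fermion mass shell in QED$_{2+1}$ according to the way in which it is closed. The infrared divergences of this theory are severe [1], and the gauge technique treats them with a spectral vertex that solves the Ward-Takahashi identity [2]. For the quenched case Hoshino [3] subtracted the self energy inside the dispersion integral and found near the threshold
\begin{equation}
S(p)\sim\frac{\gamma\cdot p+m}{p^{2}-m^{2}}\left(\frac{2m^{2}}{p^{2}-m^{2}}\right)^{\chi(\eta-2)},\qquad\chi=\frac{e^{2}}{8\pi m},\label{old}
\end{equation}
where $\eta$ is the gauge parameter. Jia and Pennington later derived the condition for a spectral truncation to respect the Landau-Khalatnikov-Fradkin (LKF) transformation [4], which the gauge technique does not meet [5]. The ladder approximation leads instead to complex singularities [6]. Maris related them to the logarithmic potential, and listed an entire propagator as another possibility. Exponentiation of soft photons gives a third picture. In [7] it produced a factor $(\mu|x|)^{-e^{2}|x|/8\pi}$, with a photon mass $\mu$. Closest to our result is the work of Blaizot and Iancu [8] on the static, three-dimensional photons of hot QED. In the Bloch-Nordsieck model they obtained the law $\exp(-\alpha Tt\ln\omega_{p}t)$ and an entire propagator, whose double exponential growth was studied further by Weldon [8]. Each of these works truncates the equations or neglects the recoil of the fermion, so they do not decide between the three pictures.

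We shall keep all quenched diagrams, with recoil, spin and backward motion in time, and use a lattice to define their sum. Let $\Delta(L)$ be the trace of the propagator at Euclidean time $L$ and zero spatial momentum. In lattice units define $M_{L}(m)$ by
\begin{equation}
|\Delta(L)|=\exp\bigl(-\kappa L\ln L-M_{L}(m)L\bigr),\qquad\kappa=\frac{e^{2}}{4\pi}.\label{defM}
\end{equation}
Our main result is that $M_{L}$ is of order one. For every $e^{2}>0$, every real $\eta$ and every compact interval $I\subset(0,\infty)$ there are constants $c,C>0$ such that for all integers $L\geq1$
\begin{equation}
M_{L}(m)\geq-C\quad(m\in I),\qquad\int_{I}\exp\bigl(cM_{L}(m)\bigr)\,dm\leq C.\label{main}
\end{equation}
Thus both the law $L\ln L$ and its coefficient are exact, and they depend neither on the gauge nor on the mass. As far as we know, such a two-sided estimate has not been given beyond the Bloch-Nordsieck model. The lower bound on $|\Delta|$ is the delicate half, because fermion paths have complex matrix weights which may cancel. We first prove an upper bound with the sharp coefficient for complex mass, using the complex translation of McBryan and Spencer [9] and the ball construction of Sandier and Jerrard for vortices [10]. At infinite mass this bound is saturated. Subharmonicity, used as in Herman's estimate of Lyapunov exponents [11], then carries the saturation to finite masses.

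\section{Propagator without vertex ansatz}

We work on $\mathbb{Z}^{3}$ with two-component spinors. The photon is a real Gaussian field on oriented links, with $A_{\mu}(x)$ on the link from $x$ to $x+\hat\mu$. It has mean zero, and for $\eta\geq0$
\begin{equation}
\langle A_{\mu}(x)A_{\nu}(y)\rangle=e^{2}\int\frac{d^{3}k}{(2\pi)^{3}}\frac{\exp(ik\cdot(x-y))}{\hat k^{2}}\Bigl(\delta_{\mu\nu}-(1-\eta)\frac{\hat k_{\mu}\hat k_{\nu}^{*}}{\hat k^{2}}\Bigr).\label{photon}
\end{equation}
Here $\hat k_{\mu}=\exp(ik_{\mu})-1$, $\hat k^{2}=\sum_{\mu}|\hat k_{\mu}|^{2}$, and $k$ runs over $[-\pi,\pi]^{3}$. There is no photon mass and the volume is infinite. We write $d\phi$ for the lattice gradient of a function and $dA$ for the circulation of a link field around plaquettes. The Fourier transform $G$ of $1/\hat k^{2}$ satisfies [12]
\begin{equation}
G(x)=\frac{1}{4\pi|x|}+O(|x|^{-3}),\qquad\text{hence}\quad|dG(x)|\leq\frac{C}{(1+|x|)^{2}}.\label{G}
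\end{equation}

Let $\gamma_{\mu}$ be the Pauli matrices and $P_{\mu}^{\pm}=(1\pm\gamma_{\mu})/2$. Wilson's Dirac operator is $D_{A}=3(1-T_{A})$, where
\begin{equation}
T_{A}=\frac{1}{3}\sum_{\mu}\bigl(P_{\mu}^{-}V_{\mu}+P_{\mu}^{+}V_{\mu}^{-1}\bigr),\qquad(V_{\mu}\psi)(x)=\exp(-iA_{\mu}(x))\psi(x+\hat\mu).
\end{equation}
The operator $T_{A}$ moves a particle by one link, and it makes sense for complex $A$. The two terms with a given $\mu$ act on orthogonal subspaces. Therefore, for real $A$ and $b$,
\begin{equation}
\|T_{A+ib}\|\leq\exp(\sup|b|),\qquad T_{A+ib+id\phi}=\exp(-\phi)\,T_{A+ib}\exp(\phi).\label{T}
\end{equation}
The second formula is gauge covariance for an imaginary gauge function. The quenched propagator is
\begin{equation}
S(x)=\langle(D_{A}+m)^{-1}(x,0)\rangle=\frac{z}{3}\sum_{n=0}^{\infty}z^{n}\langle T_{A}^{n}(x,0)\rangle,\qquad z=\frac{3}{3+m}.\label{S}
\end{equation}
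Since $\|T_{A}\|\leq1$, it is holomorphic in the disc $|z|<1$. All positive masses lie in this disc, and infinite mass is its centre. We also denote by $S$ the operator with kernel $S(x-y)$, and we put
\begin{equation}
S(p)=\sum_{x}\exp(-ip\cdot x)S(x),\qquad\Delta(L)=\sum_{x_{2},x_{3}}\operatorname{tr}S(L,x_{2},x_{3}).
\end{equation}

The kernel $T_{A}^{n}(x,0)$ is a finite sum of constant matrices times $\exp(iA(J))$, where $A(J)$ is the sum of $A$ along a path $J$ from $0$ to $x$. The average of this phase is $\exp(-\frac12\langle A(J)^{2}\rangle)$. The $\eta$ dependent part of the exponent involves only the end points, which gives the LKF transformation
\begin{equation}
S(x,\eta)=\exp(-\eta e^{2}F(x))S(x,0),\qquad F(x)=\int\frac{d^{3}k}{(2\pi)^{3}}\frac{1-\cos k\cdot x}{(\hat k^{2})^{2}}.\label{LKF}
\end{equation}
From $1-\cos k\cdot x\leq\min(2,k^{2}x^{2})$ we have $0\leq F(x)\leq C|x|$. For $\eta<0$ we take (\ref{LKF}) as the definition of the propagator.

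The shortest path from the origin to the plane $x_{1}=L$ is the straight line. It is unique, and its matrix is $3^{-L}P_{1}^{+}$, with $\operatorname{tr}P_{1}^{+}=1$. Thus the expansion of $\Delta(L)$ in $z$ begins as
\begin{equation}
\Delta(L)=\Bigl(\frac{z}{3}\Bigr)^{L+1}\bigl(W(L)+O(z)\bigr),\label{static}
\end{equation}
where $W(L)$ is the average phase of that line. By (\ref{photon}) and (\ref{G}),
\begin{equation}
-\ln W(L)=\frac{e^{2}}{2}\sum_{j,j'=0}^{L-1}G(j-j',0,0)-(1-\eta)e^{2}F(L,0,0)=\kappa L\ln L+O(L).\label{W}
\end{equation}
This is the Bloch-Nordsieck result. By itself it says nothing about finite mass, since the remainder in (\ref{static}) is not uniform in $L$.

\section{Upper bound for the Green function}

In this section we show that the sum over all paths pays at least the Coulomb energy (\ref{W}), up to $O(L)$. We group the paths into blocks, and for each sequence of blocks we shift the photon field by a suitable imaginary Coulomb potential. We take $\eta\geq0$ until the end of the section. The argument has five steps.

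\medskip
\noindent(1) \emph{Coulomb energy in a plane.} Let integer charges $q(y)$ with sum $1$ sit at finitely many points of $\mathbb{R}^{2}$, and let $\beta,R>0$. We construct a Lipschitz function $u$ of compact support such that
\begin{gather}
|\nabla u|\leq\beta,\qquad\int|u|\,d^{2}y\leq2\pi\kappa R^{2},\label{u1}\\
\sum_{y}q(y)u(y)-\frac{1}{2e^{2}}\int|\nabla u|^{2}d^{2}y\geq\kappa\ln\frac{\beta R}{2\kappa}.\label{u2}
\end{gather}
These bounds do not depend on the number or the positions of the charges.

Following [10], we keep a family of disjoint closed discs which covers the charges. At the start the discs are the points themselves. Some disc has non-zero total charge. Expand it concentrically until the sum of all radii is $R$, in which case we stop, or until it touches another disc. In the second case replace two discs that meet by one which contains both and whose radius is the sum of their radii. Repeat this until the discs are disjoint, and then expand a charged disc again. Each merger lowers the number of discs, so the process ends.

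The expansions sweep out disjoint annuli $r_{\lambda}<|y-y_{\lambda}|<r_{\lambda}'$. Each is free of charges and surrounds a non-zero integer charge $q_{\lambda}$. Also $r_{\lambda}'\leq R$ and $\sum_{\lambda}(r_{\lambda}'-r_{\lambda})=R$. Put $g(r)=\min(\beta,2\kappa/r)$ and $h(r)=\int_{0}^{r}g$. The function $h$ is concave with $h(0)=0$, hence subadditive. A merger therefore does not increase the sum of $h(\text{radius})$ over the family, and
\begin{equation}
\Sigma_{h}\equiv\sum_{\lambda}\bigl(h(r_{\lambda}')-h(r_{\lambda})\bigr)\geq h(R)\geq2\kappa\ln\frac{\beta R}{2\kappa}.
\end{equation}
We take
\begin{equation}
u(y)=\sum_{\lambda}\operatorname{sgn}(q_{\lambda})\int_{r_{\lambda}}^{r_{\lambda}'}g(r)\,\theta(r-|y-y_{\lambda}|)\,dr.
\end{equation}
Its gradient has modulus $g$ on the annuli and vanishes elsewhere. Moreover $\int|u|\leq\sum_{\lambda}\int\pi r^{2}g\,dr\leq2\pi\kappa R^{2}$, which proves (\ref{u1}). Since $|q_{\lambda}|\geq1$, the first term in (\ref{u2}) is at least $\Sigma_{h}$. Since $\pi rg/e^{2}\leq\frac12$, the energy subtracted from it is $\sum_{\lambda}\int\pi rg^{2}dr/e^{2}\leq\frac12\Sigma_{h}$. This proves (\ref{u2}).

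\medskip
\noindent(2) \emph{Sequences of blocks.} Fix an integer $N\geq8$. From here to equation (\ref{ball}) the constants $C$ depend only on an upper bound for $\kappa N$. Choose orthonormal coordinates $(t,y)$, $y\in\mathbb{R}^{2}$, with any orientation relative to the lattice. In these coordinates divide space into half-open cubes $Q(c)$ of side $N$ with centres $c\in N\mathbb{Z}^{3}$. The same symbol denotes the projection on the lattice sites in the cube.

Let $\ell\geq3$ be an integer and $c_{*}=(\ell N,0)$. For $n\geq1$ put $s=\lceil n/N\rceil$ and write $n=n_{1}+\dots+n_{s}$ with $1\leq n_{j}\leq N$. Then
\begin{equation}
Q(c_{*})T_{A}^{n}Q(0)=\sum_{\omega}T_{\omega}(A),\qquad T_{\omega}(A)=Q(c_{s})T_{A}^{n_{s}}Q(c_{s-1})\cdots T_{A}^{n_{1}}Q(c_{0}),\label{blocks}
\end{equation}
where $\omega=(c_{0},\dots,c_{s})$, $c_{0}=0$ and $c_{s}=c_{*}$. Only sequences in which successive centres differ by at most $N$ in each coordinate contribute, and there are at most $27^{s}$ of them. Fix one. Join $c_{j-1}$ to $c_{j}$ by a path $\Gamma_{j}$ made of at most three edges of $N\mathbb{Z}^{3}$, and let $\Gamma$ be the whole path from $0$ to $c_{*}$.

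\medskip
\noindent(3) \emph{The imaginary field.} For $\alpha=1,\dots,\ell-2$ the path $\Gamma$ crosses the slab $\alpha N<t<(\alpha+1)N$ along edges parallel to the $t$ axis. Let $q(y)$ be the net number of forward crossings at $y$. These integers add up to $1$. Let $u_{\alpha}$ be the function of step (1) for these charges, with
\[
\beta=N^{-2},\qquad R=R_{\alpha}=N\min(\alpha,\ell-1-\alpha).
\]
Define the vector potential $a=u_{\alpha}(y)\,dt$ in slab $\alpha$, and $a=0$ elsewhere. Its jumps are in the normal component, so $B=\operatorname{curl}a$ is a bounded function with $|B|=|\nabla u_{\alpha}|\leq N^{-2}$. From (\ref{u2}) and Stirling's formula,
\begin{equation}
\int_{\Gamma}a-\frac{1}{2e^{2}}\int B^{2}\geq\kappa N\sum_{\alpha}\ln\frac{R_{\alpha}}{2\kappa N^{2}}\geq\kappa N\ell\ln\ell-C\ell.\label{gain}
\end{equation}

To pass to the lattice, let $\bar a$ be the convolution of $a$ with the characteristic function of the centred unit lattice cell. It is Lipschitz, it vanishes on $Q(0)$ and $Q(c_{*})$, and $|\operatorname{curl}\bar a|\leq N^{-2}$. Let $b$ be the link field of line integrals of $\bar a$. Then
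\begin{equation}
\sum_{\text{plaquettes}}(db)^{2}\leq\int B^{2},\qquad\Bigl|\int_{\Gamma}\bar a-\int_{\Gamma}a\Bigr|\leq s.\label{smooth}
\end{equation}
For the first bound, $db$ on a plaquette is the average of the normal component of $B$ against a probability density. The densities of parallel plaquettes add up to $1$, so the Schwarz inequality applies. For the second, translate $\Gamma$ by a vector in the cell. It sweeps out an area at most $\frac{\sqrt3}{2}\cdot3Ns\leq N^{2}s$, and $a$ vanishes near its end points, so Stokes' theorem applies. Here and below Stokes' theorem is justified by first mollifying $a$. This preserves the bound on the curl, and the line integrals converge; for $\int_{\Gamma}a$ note that the edges of $\Gamma$ in the planes $t=\alpha N$ contribute zero both before and after mollification.

The transverse part of $b$ is $b_{T}=b-d\phi$, where
\[
\phi(v)=\sum_{\text{links }l}b(l)\,\bigl(dG(\cdot-v)\bigr)(l).
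\]
By (\ref{u1}) the part of $b$ that comes from slab $\alpha$ has $\sum_{l}|b(l)|\leq6\pi\kappa NR_{\alpha}^{2}$. Its distance from each end cube is at least $R_{\alpha}-N/2-2\geq R_{\alpha}/4$. Hence (\ref{G}) gives
\begin{equation}
|\phi|\leq C\ell\quad\text{on }Q(0)\text{ and }Q(c_{*}).\label{phi}
\end{equation}

\medskip
\noindent(4) \emph{Complex translation.} Put $X=e^{-2}\sum_{\text{plaquettes}}dA\,db$, which is a finite sum. By (\ref{photon}), in every gauge,
\begin{equation}
\langle A(l)X\rangle=b_{T}(l),\qquad\langle X^{2}\rangle=e^{-2}\sum(db)^{2}.\label{X}
\end{equation}
Evaluating both Gaussian integrals, we find for any path $J$
\[
\langle\exp(iA(J))\rangle=\exp\bigl(\tfrac12\langle X^{2}\rangle\bigr)\bigl\langle\exp(-iX)\exp\bigl(i(A+ib_{T})(J)\bigr)\bigr\rangle.
\]
The matrix elements of $T_{\omega}$ are finite linear combinations of such phases, so they obey the same identity. By (\ref{T}) we have $T_{\omega}(A+ib_{T})=\exp(\phi)T_{\omega}(A+ib)\exp(-\phi)$. Using (\ref{smooth}) and (\ref{phi}) we obtain
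\begin{equation}
\|\langle T_{\omega}(A)\rangle\|\leq\exp\Bigl(\frac{1}{2e^{2}}\int B^{2}+C\ell\Bigr)\sup_{A\text{ real}}\|T_{\omega}(A+ib)\|.\label{shift}
\end{equation}

\medskip
\noindent(5) \emph{Local gauges.} The field $b$ is large, but near each block it is almost a pure gauge. Let $w_{j}(v)$ be the integral of $\bar a$ along the straight segment from $c_{j}$ to $v$. On a link with an end point within distance $2N$ of $c_{j-1}$, the field $b-dw_{j-1}$ is the circulation of $\bar a$ around a triangle of area at most $N$. Its modulus is thus at most $1/N$. Only such links enter $T^{n_{j}}Q(c_{j-1})$, and (\ref{T}) gives
\begin{equation}
\bigl\|\exp(w_{j-1})\,T_{A+ib}^{n_{j}}\exp(-w_{j-1})\,Q(c_{j-1})\bigr\|\leq\exp(n_{j}/N)\leq\exp(1).
\end{equation}
For $v\in Q(c_{j})$ consider the loop which goes straight from $c_{j-1}$ to $v$, straight on to $c_{j}$, and back along $\Gamma_{j}$. The cone over this loop with apex $c_{j-1}$ has area at most $\frac12\cdot\frac{3\sqrt3}{2}N\cdot(\frac{\sqrt3}{2}+3)N<6N^{2}$. Therefore
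\begin{equation}
w_{j}(v)-w_{j-1}(v)\leq6-\int_{\Gamma_{j}}\bar a.
\end{equation}
Since $w_{0}=0$ on $Q(c_{0})$ and $w_{s}=0$ on $Q(c_{s})$, the operator $T_{\omega}(A+ib)$ is the ordered product of the factors
\[
\exp(w_{j})\,Q(c_{j})\,T_{A+ib}^{n_{j}}\,Q(c_{j-1})\exp(-w_{j-1}).
\]
The last two bounds and (\ref{smooth}) now give, for every real $A$,
\begin{equation}
\|T_{\omega}(A+ib)\|\leq\exp\Bigl(7s-\int_{\Gamma}\bar a\Bigr)\leq\exp\Bigl(8s-\int_{\Gamma}a\Bigr).\label{local}
\end{equation}

\medskip
We insert (\ref{local}) and (\ref{gain}) in (\ref{shift}) and sum over $\omega$. As $8+\ln27<12$ and $s\leq n/N+1$, the result is
\begin{equation}
\|Q(c_{*})\langle T_{A}^{n}\rangle Q(0)\|\leq\exp\Bigl(\frac{12n}{N}-\kappa N\ell\ln\ell+C\ell\Bigr).\label{Tn}
\end{equation}
Let $|z|\leq z_{0}<1$, and choose $N\geq8$ with $N\geq24/\ln(1/z_{0})$. Then $\sum_{n}z_{0}^{n}\exp(12n/N)\leq(1-\sqrt{z_{0}})^{-1}$, so we can sum (\ref{Tn}) in (\ref{S}). Let $K(x)$ be the projection on the sites at distance less than $N/2$ from $x$, and lay the $t$ axis through $x$. The ball around $0$ lies in $Q(0)$. The ball around $x$ lies in two cubes $Q(c_{*})$ with $|\ell-|x|/N|\leq1$. We get
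\begin{equation}
\|K(x)SK(0)\|\leq\frac{C}{1-\sqrt{z_{0}}}\exp\Bigl(-\kappa|x|\ln\frac{|x|}{N}+C\frac{|x|}{N}\Bigr).\label{ball}
\end{equation}
For $|x|<3N$ this follows simply from $\|S\|\leq(1-z_{0})^{-1}$.

The gauge factor (\ref{LKF}) changes only the term linear in $|x|$. Thus for every real $\eta$ and all $|z|\leq z_{0}$, with $C$ depending on $e^{2}$, $\eta$ and $z_{0}$,
\begin{equation}
\|S(x)\|\leq C\exp(-\kappa|x|\ln|x|+C|x|),\qquad|\Delta(L)|\leq\exp(-\kappa L\ln L+CL).\label{upper}
\end{equation}
The second bound follows from the first by summation over the plane $x_{1}=L$. It is the first half of (\ref{main}). The maximum over $r>0$ of $Yr-\kappa r\ln r$ is $\kappa\exp(Y/\kappa-1)$. Hence for every $m>0$ the Fourier series $S(p)$ converges for all complex $p$, and
\begin{equation}
\|S(p)\|\leq C\exp\bigl(C\exp(|\operatorname{Im}p|/\kappa)\bigr).\label{entire}
\end{equation}
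In particular there is no threshold of the form (\ref{old}), and no complex pole or branch point.

These bounds survive the continuum limit. Let $m\leq1$ and $\eta\geq0$, and take $z_{0}=z$ and $N=\lceil24/\ln(1+m/3)\rceil$. Then $72/m\leq N\leq97/m$ and $1-\sqrt z\geq m/8$, and (\ref{ball}) becomes
\begin{equation}
\|K(x)SK(0)\|\leq\frac{C}{m}\exp\bigl(-\kappa|x|\ln(m|x|)+Cm|x|\bigr),\label{uniform}
\end{equation}
where $C$ depends only on $e^{2}/m$. Let $\Lambda$ be a lattice cube with a corner at the origin and $n_{0}=\lceil1/m\rceil$ sites on a side, and write
\[
S(p)=n_{0}^{-3}\sum_{j\in\mathbb{Z}^{3}}\ \sum_{x\in\Lambda+n_{0}j}\ \sum_{v\in\Lambda}\exp(-ip\cdot(x-v))S(x-v).
\]
By the Schwarz inequality the $j$th term, with the factor $n_{0}^{-3}$, has norm at most $\exp(n_{0}(|j|+2)|\operatorname{Im}p|)\,\|K(n_{0}j)SK(0)\|$. Summing over $j$ gives (\ref{entire}) with the prefactor $C/m$, where again $C$ depends only on $e^{2}/m$. Both bounds are dimensionally homogeneous, so they hold in physical units for every lattice spacing below $1/m$. By Montel's theorem any sequence of spacings tending to zero has a subsequence along which $S(p)$ converges to an entire function with the same bound.

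\section{Analysis in the complex mass plane}

Now we show that cancellations between paths do not make the decay faster than (\ref{upper}). Fix $e^{2}$, $\eta$ and the interval $I$, and choose $z_{0}<1$ with $3/(3+m)<z_{0}$ on $I$. Constants in this section may depend on these data but not on $L$.

By (\ref{upper}) the series for $\Delta(L)$ converges uniformly on compact subsets of $|z|<1$. By (\ref{static}) the function $f_{L}(z)=(3/z)^{L+1}\Delta(L)$ is holomorphic there, and $f_{L}(0)=W(L)$. We use (\ref{upper}) on the circle $|z|=z_{0}$, the maximum principle, and (\ref{W}). For some $C_{1}>0$ this gives
\begin{equation}
\sup_{|z|\leq z_{0}}|f_{L}(z)|\leq\exp(-\kappa L\ln L+C_{1}L),\qquad f_{L}(0)\geq\exp(-\kappa L\ln L-C_{1}L).
\end{equation}
It is essential that the same $\kappa$ occurs in both bounds. The terms $L\ln L$ then drop out of
\[
\Phi(\zeta)=f_{L}(z_{0}\zeta)\exp(\kappa L\ln L-C_{1}L),
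\]
which satisfies $|\Phi|\leq1$ in the unit disc and $\Phi(0)\geq\exp(-2C_{1}L)$.

Let $\xi$ run over the zeros of $\Phi$ in the unit disc, with multiplicity. Factoring out the Blaschke product we have
\begin{equation}
-\ln|\Phi(\zeta)|=H(\zeta)+\sum_{\xi}\ln\left|\frac{1-\xi^{*}\zeta}{\zeta-\xi}\right|,\qquad H(0)+\sum_{\xi}\ln\frac{1}{|\xi|}\leq2C_{1}L,\label{Blaschke}
\end{equation}
where $H$ is harmonic and non-negative. The masses in $I$ correspond to real points $\zeta(m)=3/(z_{0}(3+m))$ in a disc $|\zeta|\leq\rho<1$. Put $\rho'=(1+\rho)/2$, and estimate the terms of (\ref{Blaschke}) for $|\zeta|\leq\rho$.

Harnack's inequality gives $H(\zeta)\leq CH(0)$. A term with $|\xi|\geq\rho'$ is positive and harmonic in $|\zeta|<\rho'$, so by the same inequality it is at most $C\ln(1/|\xi|)$. A term with $|\xi|<\rho'$ is at most $\ln2+\ln_{+}(1/|\zeta-\xi|)$, where $\ln_{+}=\max(\ln,0)$, and for such a zero $\ln(1/|\xi|)\geq\ln(1/\rho')$. Let $\nu_{L}$ be the measure which gives each zero the weight $\ln(1/|\xi|)/(2C_{1}L)$. Its total mass is at most $1$. We have shown that
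\begin{equation}
-\ln|\Phi(\zeta)|\leq CL\bigl(1+U_{L}(\zeta)\bigr),\qquad U_{L}(\zeta)=\int\ln_{+}\frac{1}{|\zeta-\xi|}\,d\nu_{L}(\xi).
\end{equation}
In terms of (\ref{defM}) this reads
\begin{equation}
-C\leq M_{L}(m)\leq C\bigl(1+U_{L}(\zeta(m))\bigr),\qquad m\in I.\label{two}
\end{equation}
By convexity of the exponential,
\[
\exp\bigl(\tfrac12U_{L}(\zeta)\bigr)\leq1+\int|\zeta-\xi|^{-1/2}d\nu_{L}(\xi).
\]
The integral of $|\zeta(m)-\xi|^{-1/2}$ over $m\in I$ is bounded uniformly in $\xi$. Therefore $\int_{I}\exp(cM_{L})\,dm\leq C$, and the proof of (\ref{main}) is complete. In particular
\begin{equation}
\int_{I}\bigl|\ln|\Delta(L)|+\kappa L\ln L\bigr|\,dm\leq CL,\qquad\bigl|\{m\in I:M_{L}>\tau\}\bigr|\leq C\exp(-c\tau).\label{mean}
\end{equation}
We draw three consequences for individual masses. In each case we cover $(0,\infty)$ by countably many intervals $I$.

\medskip
\noindent(1) \emph{The coefficient.} Suppose that the set of $m\in I$ with $M_{L}(m)\to\infty$ had positive logarithmic capacity. Its image under $\zeta$ would contain a compact set of positive capacity. By Frostman's theorem [13] the equilibrium measure $\sigma$ of that set has $\sup_{\xi}\int\ln_{+}(1/|\zeta-\xi|)\,d\sigma(\zeta)<\infty$. Then $\int U_{L}\,d\sigma$ is bounded in $L$, which contradicts (\ref{two}) and Fatou's lemma. So for every $m>0$ outside a set of capacity zero, and hence of Hausdorff dimension zero, $\liminf_{L}M_{L}(m)$ is finite and
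\begin{equation}
\limsup_{L\to\infty}\frac{\ln|\Delta(L)|}{L\ln L}=-\frac{e^{2}}{4\pi}.\label{limsup}
\end{equation}

\medskip
\noindent(2) \emph{Large times.} By (\ref{mean}) the sets $\{m\in I:M_{L}>(2/c)\ln L\}$ have summable measures. For almost every $m$ the Borel-Cantelli lemma thus gives $|\Delta(L)|\geq\exp(-CL\ln L)$ for all large $L$. Next let $\epsilon_{j}(m)$ be the fraction of the integers $L\in[2^{j},2^{j+1})$ with $M_{L}(m)>(2/c)\ln j$. By (\ref{mean}) we have $\int_{I}\epsilon_{j}\,dm\leq C/j^{2}$, so $\epsilon_{j}\to0$ almost everywhere. For almost every $m$ it follows that
\begin{equation}
\ln|\Delta(L)|=-\frac{e^{2}}{4\pi}L\ln L+O(L\ln\ln L)\label{density}
\end{equation}
along a set of $L$ of density one, which meets every sufficiently large dyadic interval.

\medskip
\noindent(3) \emph{Growth in the energy.} Let $\mathcal{M}(E)$ be the maximum of $|\operatorname{tr}S(p_{1}+iE,0,0)|$ over real $p_{1}$. As a function of $p_{1}$ this trace has the Fourier coefficients $\Delta(L)\exp(EL)$, so $\mathcal{M}(E)\geq|\Delta(L)|\exp(EL)$. Take a mass for which (\ref{density}) holds, and put $\lambda=E^{-C'}\exp((E-1)/\kappa)$. For large $E$ there is an $L\in[\lambda/4,\lambda]$ in the set of (\ref{density}). If the constant $C'$ is large enough, then $\kappa\ln L+M_{L}\leq E-1$, and so $\ln\mathcal{M}(E)\geq L\geq\lambda/4$. Together with (\ref{entire}) we obtain, for almost every $m$ and $E\to\infty$,
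\begin{equation}
\frac{4\pi E}{e^{2}}-O(\ln E)\leq\ln\ln\mathcal{M}(E)\leq\frac{4\pi E}{e^{2}}+O(1).\label{growth}
\end{equation}
The propagator is therefore an entire function of infinite order.

\section{Improved photon propagator}

We may include massive fermion loops at the level of the photon propagator. Divide the transverse part of (\ref{photon}) by $1+\Pi(k)$, where $\Pi$ is even and continuous and
\begin{equation}
0\leq\Pi(k)\leq\Pi(0),\qquad\Pi(0)-\Pi(k)\leq C|k|.
\end{equation}
An example is the one-loop expression for $N_{f}$ four-component flavours of mass $m'>0$, with $k^{2}$ replaced by $\hat k^{2}$:
\[
\Pi(k)=\frac{N_{f}e^{2}}{\pi}\int_{0}^{1}\frac{x(1-x)\,dx}{\sqrt{m'^{2}+x(1-x)\hat k^{2}}},\qquad\Pi(0)=\frac{N_{f}e^{2}}{6\pi m'}.
\]
Then (\ref{main}), (\ref{entire}) and (\ref{limsup})--(\ref{growth}) hold with $e^{2}$ in the coefficient $\kappa$ replaced by $e_{R}^{2}=e^{2}/(1+\Pi(0))$.

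Equation (\ref{LKF}) is unchanged, and only two points need checking. In section 2 we use $e_{R}^{2}$ in step (1) and insert the Fourier multiplier $1+\Pi$ between $dA$ and $db$ in $X$. The sum then converges in the mean square, the first relation (\ref{X}) is unchanged, and $\langle X^{2}\rangle\leq e_{R}^{-2}\sum(db)^{2}$. This is all that was used. In section 3 we need only a lower bound on $W(L)$. We have $e^{2}/(1+\Pi(k))\leq e_{R}^{2}+C|k|$, and the extra term adds to $-\ln W(L)$ at most
\[
C\int\frac{d^{3}k}{|k|}\Bigl|\sum_{j=0}^{L-1}\exp(ijk_{1})\Bigr|^{2}\leq CL,
\]
because $\int dk_{2}\,dk_{3}/|k|$ is bounded uniformly in $k_{1}$. The coefficient $e_{R}^{2}/4\pi$ is half that of the logarithm in the static potential between two charges [6].

\section{Summary}

The spectral approximation [3] gave a power-like threshold for the quenched propagator, with a gauge dependent exponent. We have instead bounded the complete quenched propagator from both sides. Its Schwinger function follows the law $\exp(-\frac{e^{2}}{4\pi}L\ln L+O(L))$ in the sense of (\ref{main}), at any coupling and in any covariant gauge. The coefficient is that of the Bloch-Nordsieck model [8], and twice the one found in [7]. Recoil, spin and backward motion affect only the term of order $L$. In momentum space the threshold (\ref{old}) and the complex singularities of the ladder approximation are both absent for positive bare mass, and the growth is given by (\ref{growth}). The origin of the difference can already be seen at one loop. For $\gamma\cdot p=p$ near $m$, the self energy in [3] contains $\kappa\ln[(m+p)/(m-p)]$ in every gauge. Its discontinuity at the threshold is what the subtraction made there removes.

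Some questions remain open. The upper bound is uniform in the lattice spacing for $\eta\geq0$. The lower bound is proved along a lattice axis at each fixed spacing, however small, and its constants are not uniform in the spacing. We have not shown that the exceptional set of masses in (\ref{limsup}) is empty. Zero bare mass, the full fermion determinant and the four-dimensional theory are not treated here.

\section{References}

\noindent[1] R.~Jackiw, S.~Templeton, Phys. Rev. \textbf{D23} (1981) 2291.

\noindent[2] R.~Delbourgo, P.~West, J. Phys. \textbf{A10} (1977) 1049;\newline
A.~B.~Waites, R.~Delbourgo, Int. J. Mod. Phys. \textbf{A7} (1992) 6857.

\noindent[3] Y.~Hoshino, ``A gauge covariant approximation to QED'', arXiv preprint (February 2002).

\noindent[4] L.~D.~Landau, I.~M.~Khalatnikov, Sov. Phys. JETP \textbf{2} (1956) 69;\newline
E.~S.~Fradkin, Sov. Phys. JETP \textbf{2} (1956) 361.

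\noindent[5] S.~Jia, M.~R.~Pennington, arXiv:1610.06001; arXiv:1610.10049; arXiv:1705.04523.

\noindent[6] D.~Atkinson, D.~W.~E.~Blatt, Nucl. Phys. \textbf{B151} (1979) 342;\newline
P.~Maris, Phys. Rev. \textbf{D52} (1995) 6087, hep-ph/9508323.

\noindent[7] Y.~Hoshino, hep-th/0304021; hep-th/0404059.

\noindent[8] F.~Bloch, A.~Nordsieck, Phys. Rev. \textbf{52} (1937) 54;\newline
J.-P.~Blaizot, E.~Iancu, Phys. Rev. \textbf{D55} (1997) 973, hep-ph/9607303;\newline
H.~A.~Weldon, hep-ph/0309322.

\noindent[9] O.~A.~McBryan, T.~Spencer, Commun. Math. Phys. \textbf{53} (1977) 299;\newline
for lattice gauge fields, J.~Glimm, A.~Jaffe, Phys. Lett. \textbf{B66} (1977) 67.

\noindent[10] E.~Sandier, J. Funct. Anal. \textbf{152} (1998) 379;\newline
R.~L.~Jerrard, SIAM J. Math. Anal. \textbf{30} (1999) 721.

\noindent[11] M.~R.~Herman, Comment. Math. Helv. \textbf{58} (1983) 453.

\noindent[12] G.~F.~Lawler, V.~Limic, ``Random Walk: A Modern Introduction'', Cambridge University Press (2010), Theorem 4.3.1.

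\noindent[13] T.~Ransford, ``Potential Theory in the Complex Plane'', Cambridge University Press (1995), Chapter 3.

\end{document}
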